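\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalise]{cleveref}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\RR}{{\mathcal{R}}}
\newcommand{\MM}{{\mathcal{M}}}
\newcommand{\conv}{{\rm conv}}
\newcommand{\intr}{{\rm int}}
\newcommand{\tr}{{\rm tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Equality in Hadwiger's problem for multiple coverings]{The equality case of Hadwiger's problem for multiple coverings in $\mathbb{E}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Illumination problem, covering by smaller homothetic copies, multiple covering, fractional illumination, mean width, shadow boundary}

\subjclass[2020]{Primary 52A15; Secondary 52A37, 52A40, 52C17}

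\begin{document}

\begin{abstract}
Every $3$-dimensional convex body other than a parallelepiped is shown to have a triple covering by $23$ smaller homothetic copies, whereas a parallelepiped needs $24$. This settles the equality case of Hadwiger's covering conjecture in $\E^3$ for coverings of every multiplicity $m\ge3$. For ordinary coverings we settle it only for polytopes with at most $12$ vertices. The main tool is a sharp inequality valid in all dimensions: each convex body has an affine image whose mean width is at most that of the unit cube and whose interior contains a translate of every closed curve of length less than $2$.
\end{abstract}

\maketitle

\section{Introduction}

By a convex body we mean a compact convex subset of the Euclidean space $\E^n$ which has interior points. For a convex body $K$ and a positive integer $m$, let $C_m(K)$ be the least number of translates of the interior $\intr(K)$, repetitions allowed, that cover each point of $K$ at least $m$ times. By compactness, smaller positive homothetic copies of $K$ may be used instead. A translate of the interior of a parallelotope contains at most one of its vertices, and it follows that parallelotopes have $C_m=2^nm$. The covering conjecture of Hadwiger~\cite{Ha} has two parts: that $C_1(K)\le 2^n$, and that equality holds only for parallelotopes. Levi~\cite{Le} established both for $n=2$, and Boltyanski~\cite{Bo} restated the problem in terms of illumination. We refer to~\cite{BK} for a survey, and to~\cite{Sr} for the illumination problem with multiplicities.

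For $n=3$, the upper bound on $C_1(K)$ was lowered to $20$ by Lassak~\cite{La}, to $16$ by Papadoperakis~\cite{Pa}, and to $14$ by Prymak~\cite{Pr}. Very recently Aiger, Har-Peled and \v{Z}u\v{z}i\'c~\cite{AHZ} proved that $C_1(K)\le 8$, which gives $C_m(K)\le 8m$ for all $m$. They left the second part of the conjecture open. It is known for bodies sufficiently close to the cube (Livshyts and Tikhomirov~\cite{LT}) and for bodies with five pairwise antipodal points (Wu~\cite{Wu}).

In arbitrary dimension, Gorodzha~\cite{Go} showed that the fractional illumination number, introduced by Nasz\'odi~\cite{Na}, is at most $2^n$ with equality only for parallelotopes, and deduced that $C_1(K)=O(2^nn\ln n)$. The fractional problem corresponds to letting $m\to\infty$, and this result does not identify the extremal bodies for any specific $m$.

Our main result identifies them in $\E^3$ for every $m\ge3$.

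\begin{theorem}\label{thm:main}
If a convex body $K\subset\E^3$ is not a parallelepiped, then $C_3(K)\le 23$ and, more generally, $C_m(K)\le 8m-\lfloor m/3\rfloor$. Thus, for $m\ge3$, the equality $C_m(K)=8m$ holds only for parallelepipeds.
\end{theorem}

In particular, the fractional illumination number of a convex body in $\E^3$ is either $8$ or at most $23/3$.

We have not been able to treat $m=1$ and $m=2$ for all convex bodies, so the classical equality case remains open. For these two multiplicities we obtain the following.

\begin{theorem}\label{thm:polytopes}
Let $m\in\{1,2\}$, and let $K\subset\E^3$ be a convex polytope with at most $6m+6$ vertices which is not a parallelepiped. Then $C_m(K)\le 8m-1$. In particular, $C_1(K)\le7$ if $K$ has at most $12$ vertices.
\end{theorem}

The proofs rest on a new affine position for convex bodies. Let $w$ denote the mean width. We call the direct sum of a planar convex body and a segment a prism.

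\begin{theorem}\label{thm:position}
Every convex body in $\E^n$ has a non-degenerate affine image $K$ such that:\\
(i) each closed curve of length less than $2$ lies in a translate of $\intr(K)$;\\
(ii) $w(K)\le w([0,1]^n)$, and for $n=3$ this inequality is strict unless $K$ is a prism.
\end{theorem}

The bound in (ii) is sharp, because (i) forces all edges of a parallelotope to have length at least $1$. If (i) is required only for twice traversed segments, then the inequality in (ii) follows from the mean width estimate of Schechtman and Schmuckenschl\"ager~\cite{SS} applied to $K-K$ (see also Barthe~\cite{Ba}). This weaker normalization is the one used in~\cite{AHZ}. The shortest closed curves that cannot be translated into $\intr(K)$ are the shortest closed generalized billiard trajectories in $K$, by a theorem of D.~Bezdek and K.~Bezdek~\cite{BB}, although we will not need this.

The general scheme of our proof is that of~\cite{AHZ}: two opposite directions illuminate everything except a shadow boundary, and some shadow boundary has length less than $6$, so it splits into six arcs each illuminated by one direction. We add two ingredients. First, in the position of \cref{thm:position}, a short arc that cannot be illuminated by one direction must be almost straight. Second, an almost straight arc can be shortened considerably by a central projection, and a direction illuminating the shorter curve also illuminates the arc. Together these save one direction in three turns around the shadow boundary. No computer assistance is needed.

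In \cref{sec:reduction} we prove \cref{thm:position} and pass to a shadow boundary. In \cref{sec:curve} we introduce the central projection (\cref{lem:projection}), illuminate the curve (\cref{prop:curve}), and complete the proofs of \cref{thm:main,thm:polytopes}.

\section{The position and reduction to a closed curve}\label{sec:reduction}

A non-zero vector $v$ illuminates a point $x\in K$ if $x+tv\in\intr(K)$ for some $t>0$. By convexity, we then have $y+t'v\in\intr(K)$ for all $t'\in(0,t]$ and all $y\in K$ close enough to $x$. Suppose that every point of $K$ is illuminated by at least $m$ of the vectors $v_1,\dots,v_N$, repetitions allowed. By compactness, the sets $\intr(K)-tv_i$ cover $K$ at least $m$ times when $t>0$ is small, and so $C_m(K)\le N$. It therefore suffices to construct illuminating vectors.

Let $h_A$ be the support function of a compact convex set $A$, and let $\sigma$ be the uniform probability measure on the unit sphere. The mean width
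\[
w(A)=\int (h_A(u)+h_A(-u))\,d\sigma(u)
\]
is translation invariant, Minkowski linear and strictly monotone under inclusion. If $w_0=\int|u_1|\,d\sigma(u)$ is the mean width of a unit segment, then $w([0,1]^n)=nw_0$. For $n=3$ we have $w_0=\frac12$.

Assume that $0\in\intr(K)$, and consider the compact set
\[
\RR=\Bigl\{(\theta_0,\dots,\theta_n)\in(\E^n)^{n+1}:\ \sum_i\theta_i=0,\ \sum_i h_K(\theta_i)=1\Bigr\}.
\]
It is invariant under permutations of the entries. The following duality is standard.

\begin{lemma}\label{lem:duality}
If a compact set $A$ lies in no translate of $\intr(K)$, then there are $(\theta_0,\dots,\theta_n)\in\RR$ and $x_0,\dots,x_n\in A$ with $\sum_i\theta_i\cdot x_i\ge1$.
\end{lemma}

\begin{proof}
The convex function $F(v)=\max\{\theta\cdot(x-v): h_K(\theta)\le1,\ x\in A\}$ tends to infinity with $|v|$, and $F\ge1$ by the assumption. Let $v$ be a point where $F$ is smallest. The vectors $\theta$ at which the maximum defining $F(v)$ is attained satisfy $h_K(\theta)=1$. Their convex hull contains the origin, since otherwise $F$ could be decreased. By Carath\'eodory's theorem, there are maximizing pairs $(\theta_i',x_i)$, $0\le i\le n$, and a convex combination $\sum\lambda_i\theta_i'=0$. For $\theta_i=\lambda_i\theta_i'$ we get $\sum\theta_i\cdot x_i=F(v)\ge1$.
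\end{proof}

We find the required position by maximizing a determinant, as in John's theorem. The summation by parts used to verify (i) is familiar from the study of billiards, see~\cite{ABKP}.

\begin{proof}[Proof of \cref{thm:position}]
Indices $i$ are taken modulo $n+1$. Given $(\theta_0,\dots,\theta_n)\in\RR$ and weights $\lambda_i\ge0$ with $\sum\lambda_i=1$, put
\begin{equation}\label{eqn:matrix}
\Theta_i=\theta_0+\dots+\theta_i,\qquad p_i=\Theta_i-\sum_{k=0}^n\lambda_k\Theta_k,\qquad M=4\sum_{i=0}^n\lambda_i\,p_ip_i^{T}.
\end{equation}
Then $\sum\lambda_ip_i=0$, and $p_i-p_{i-1}=\theta_i$ for every $i$ because $\Theta_n=0$.

Let $\MM$ be the convex hull of all matrices $M$ of this form. It is a compact set of positive semidefinite matrices. The tuples $(\theta,-\theta,0,\dots,0)$ produce a positive multiple of $uu^T$ for each unit vector $u$, so $\MM$ contains a positive definite matrix. Replacing $K$ by $TK$, with $T$ linear and invertible, replaces $\MM$ by $(T^{-1})^T\MM T^{-1}$. Hence we may assume that the determinant attains its maximum over $\MM$ at $\frac1nI$. Differentiating $\det(\frac{1-t}nI+tM)$ at $t=0$ gives
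\begin{equation}\label{eqn:trace}
\tr\, M\le1\quad\text{for all }M\in\MM.
\end{equation}

(i) Suppose that a closed curve of length $L$ lies in no translate of $\intr(K)$. Take $\theta_i$ and $x_i$ from \cref{lem:duality}, numbered in the order in which the points $x_i$ appear on the curve. Let $r$ be the radius of the smallest ball containing $\Theta_0,\dots,\Theta_n$. Its center is a convex combination $\sum\lambda_i\Theta_i$ of points on its boundary. With these weights we have $|p_i|\le r$ for all $i$ and $\tr\, M=4r^2$, so $r\le\frac12$ by~\eqref{eqn:trace}. Therefore
\[
1\le\sum_i\theta_i\cdot x_i=\sum_i p_i\cdot(x_i-x_{i+1})\le\frac L2 .
\]

(ii) Let $M$ be any matrix of the form~\eqref{eqn:matrix}. Since $\sum\lambda_ip_i=0$, there is a closed polygon $z_0,\dots,z_n$ with $z_{i+1}-z_i=4\lambda_ip_i$. Its length is
\[
4\sum_i\lambda_i|p_i|\le4\Bigl(\sum_i\lambda_i|p_i|^2\Bigr)^{1/2}=2\sqrt{\tr\, M}\le2 .
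\]
Let $Z=\conv\{z_0,\dots,z_n\}$. For every unit vector $u$,
\begin{equation}\label{eqn:variation}
h_Z(u)+h_Z(-u)\le\frac12\sum_i|u\cdot(z_{i+1}-z_i)|,
\end{equation}
and integration gives $w(Z)\le w_0$.

The key point is that \emph{$MK$ lies in a translate of $Z$}. Indeed, for $y\in K$,
\begin{align*}
My&=\sum_i(p_i\cdot y)(z_{i+1}-z_i)=-\sum_i(\theta_i\cdot y)z_i\\
&=\sum_i\bigl(h_K(\theta_i)-\theta_i\cdot y\bigr)z_i-\sum_i h_K(\theta_i)z_i .
\end{align*}
The coefficients $h_K(\theta_i)-\theta_i\cdot y$ are non-negative and add up to $1$, while the last sum does not depend on $y$.

Now write $\frac1nI$ as a finite convex combination of matrices of the form~\eqref{eqn:matrix}. This gives $I=\sum_jc_jM_j$ with $c_j>0$ and $\sum_jc_j=n$. Let $Z_j$ be the polytope associated with $M_j$. Then $K\subset\sum_jc_jM_jK$, and so
\begin{equation}\label{eqn:chain}
w(K)\le\sum_jc_j\,w(M_jK)\le\sum_jc_j\,w(Z_j)\le nw_0 .
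\end{equation}

Finally, suppose that $n=3$ and that equality holds throughout~\eqref{eqn:chain}. Then $K=\sum_jc_jM_jK$, each $M_jK$ is a translate of $Z_j$, and $w(Z_j)=w_0$. In particular, $K$ is a polytope and $M_1\ne0$. If $Z_1$ were a tetrahedron, then for $u$ in a non-empty open set both $u\cdot z_0$ and $u\cdot z_2$ would exceed both $u\cdot z_1$ and $u\cdot z_3$. For such $u$ the inequality~\eqref{eqn:variation} is strict, which would give $w(Z_1)<w_0$. Hence $Z_1$ has empty interior and $M_1$ is singular.

Let $u$ be an outer normal of a facet of $K$, and let $y$ be a point in the relative interior of that facet. Then
\[
u\cdot y=h_K(u)=\sum_jc_j\,h_K(M_ju)\ge\sum_jc_j\,(M_ju)\cdot y=u\cdot y .
\]
Thus $h_K(M_1u)=(M_1u)\cdot y$, which means that $M_1u$ is a multiple of $u$. So every facet normal of $K$ lies either in the kernel or in the image of the symmetric matrix $M_1$. These are complementary non-zero subspaces of $\E^3$, and therefore $K$ is a prism.
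\end{proof}

The next lemma is due to Aiger, Har-Peled and \v{Z}u\v{z}i\'c~\cite{AHZ}, and we include a proof for completeness. It uses the theorem of Ewald, Larman and Rogers~\cite{ELR} that the unit vectors parallel to a non-degenerate segment in the boundary of a given convex body form a set of $\sigma$-measure zero.

\begin{lemma}[\cite{AHZ}]\label{lem:shadow}
Let $K\subset\E^3$ be a convex body with $w(K)<\frac32$. There are a unit vector $\xi$ and a closed curve $\gamma\subset K$ of length less than $6$ such that every point of $K$ not on $\gamma$ is illuminated by $\xi$ or by $-\xi$. If $K$ is a polytope, then $\gamma$ can be chosen to be a cycle of its edges.
\end{lemma}

\begin{proof}
Let $\pi_\xi$ be the orthogonal projection along $\xi$. If $x\in K$ and $\pi_\xi x$ is interior to $\pi_\xi K$, then the line through $x$ parallel to $\xi$ meets $\intr(K)$, so $\xi$ or $-\xi$ illuminates $x$. Hence $\gamma$ only has to contain the shadow boundary, that is, the set of points of $K$ that project to the boundary of $\pi_\xi K$.

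For a polytope $P$ and a vector $\xi$ parallel to none of its facets, the shadow boundary is a cycle of edges. Denote its length by $L_P(\xi)$. An edge $e$ belongs to this cycle when the outer normals of the two adjacent facets have inner products of opposite signs with $\xi$. This happens with probability $\alpha_e/\pi$, where $\alpha_e$ is the angle between these normals. The classical formula $w(P)=\frac1{4\pi}\sum_e|e|\alpha_e$ now gives $\int L_P\,d\sigma=4w(P)$, which proves the lemma for polytopes.

In general, take polytopes $P_k\to K$. By Fatou's lemma, $\liminf_k L_{P_k}(\xi)<6$ on a set of positive measure. Choose $\xi$ in this set which is parallel to no facet of any $P_k$ and to no segment in the boundary of $K$. By the Arzel\`a--Ascoli theorem, a subsequence of the shadow boundaries of $P_k$, parametrized with constant speed, converges to a closed curve $\gamma\subset K$ of length less than $6$. Its projection is the boundary of $\pi_\xi K$. By the choice of $\xi$, exactly one point of $K$ lies over each point of this boundary, so $\gamma$ contains the shadow boundary of $K$.
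\end{proof}

\section{Illumination of the curve}\label{sec:curve}

Until the end of the proof of \cref{prop:curve}, we assume that $K$ satisfies condition (i) of \cref{thm:position} and that $\gamma$ is a closed curve in $K$ of finite length $L>0$. We regard $\gamma$ as an $L$-periodic function of arc length.

We say that a curve $\beta$, not necessarily contained in $K$, \emph{dominates} a set $A\subset K$ if each $x\in A$ can be written as $x=(1-\lambda)y+\lambda z$ with $y\in K$, $z\in\beta$ and $0<\lambda\le1$. Every curve in $K$ dominates itself.

\begin{lemma}\label{lem:domination}
A set dominated by a curve of length less than $1$, or by a closed curve of length less than $2$, is illuminated by a single vector.
\end{lemma}

\begin{proof}
The first case reduces to the second by traversing the curve back and forth. Condition (i) provides a vector $v$ with $\beta+v\subset\intr(K)$, and we may take $v\ne0$ since the inclusion survives small perturbations. For $x=(1-\lambda)y+\lambda z$ as above, we get $x+\lambda v=(1-\lambda)y+\lambda(z+v)\in\intr(K)$.
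\end{proof}

Call a closed interval $[p,q]$ \emph{good} if a single vector illuminates $\gamma([p,q])$, and \emph{bad} otherwise. By \cref{lem:domination}, every interval of length less than $1$ is good. By compactness, a good interval remains good after a slight enlargement, so a limit of bad intervals is bad.

The next lemma shows that a large part of a short bad interval is dominated by a very short curve.

\begin{lemma}\label{lem:projection}
Let $[p,q]$ be a bad interval of length $\ell=1+\eps$, where $0\le\eps\le1$, and let $0<y<\ell$. Then $\gamma([q-y,q])$ is dominated by a curve which has $\gamma(q)$ as an endpoint and has length at most
\[
2\sqrt{\frac{\eps y}{\ell-y}} .
\]
The same holds for $\gamma([p,p+y])$, with the endpoint $\gamma(p)$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first statement. We may assume that $p=0$ and $\gamma(0)=0$. Let $d=|\gamma(\ell)|$. The arc $\gamma([0,\ell])$ together with its chord is a closed curve, so $\ell+d\ge2$ by \cref{lem:domination}. Thus $d\ge1-\eps$, and
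\begin{equation}\label{eqn:straight}
\ell^2-d^2\le4\eps .
\end{equation}

Define $\beta(s)=\frac\ell s\gamma(s)$ for $s\in[\ell-y,\ell]$. Then $\beta(\ell)=\gamma(\ell)$ and $\gamma(s)=(1-\frac s\ell)\gamma(0)+\frac s\ell\beta(s)$, so $\beta$ dominates the required arc. For almost every $s$,
\[
\beta'(s)=\frac\ell s\Bigl(\gamma'(s)-\frac{\gamma(s)}s\Bigr)
\quad\text{and}\quad
\Bigl|\gamma'(s)-\frac{\gamma(s)}s\Bigr|^2=1-\Bigl(\frac{|\gamma(s)|^2}s\Bigr)' .
\]
Since $|\gamma(s)|\le s$, the integral of the last expression over $[0,\ell]$ equals $\ell-d^2/\ell$. By the Cauchy--Schwarz inequality, the square of the length of $\beta$ is at most
\[
\Bigl(\ell-\frac{d^2}\ell\Bigr)\int_{\ell-y}^\ell\frac{\ell^2}{s^2}\,ds=\frac{(\ell^2-d^2)\,y}{\ell-y},
\]
and it remains to apply~\eqref{eqn:straight}.
\end{proof}

\begin{remark}
The estimate~\eqref{eqn:straight} is where the full strength of \cref{thm:position} is used. It fails if we only know that $K$ has width at least $1$ in all directions. In an equilateral triangle of height $1$, drop perpendiculars from the midpoint of one side to the other two sides. They form a path of length $1$ which lies in no translate of the interior of the triangle, and yet its endpoints are only $\sqrt3/2$ apart.
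\end{remark}

For the next two lemmas, assume that bad intervals exist. Let $E\ge0$ be such that $3+E$ is the infimum of $p_3-p_0$ over all $p_0<p_1<p_2<p_3$ for which the three intervals $[p_{i-1},p_i]$ are bad. If $E$ is large, then we gain a little everywhere on the curve. If $E$ is small, then we gain a lot in one place.

\begin{lemma}\label{lem:three}
Every closed interval of length less than $3+E$ is covered by three good intervals.
\end{lemma}

\begin{proof}
Let $f(s)$ be the least $t>s$ for which $[s,t]$ is bad. Suppose that $[p,q]$ is not covered by three good intervals. For $\delta\in(0,1)$ put $s_1=f(p)-\delta$ and $s_2=f(s_1)-\delta$. The intervals $[p,s_1]$ and $[s_1,s_2]$ are good, so $s_2<q$ and $[s_2,q]$ is bad. Let $\delta\to0$ along a sequence for which $s_2$ has a limit $t$. The intervals $[p,f(p)]$, $[f(p),t]$ and $[t,q]$ are bad, the second one being a limit of the intervals $[s_1,f(s_1)]$. Hence $q-p\ge3+E$.
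\end{proof}

\begin{lemma}\label{lem:two}
For every $\delta\in(0,1)$, some interval of length at least $3-5E-\delta$ is covered by two good intervals.
\end{lemma}

\begin{proof}
If $E\ge\frac15$, take two adjacent intervals of length $1-\delta/2$. Otherwise choose bad intervals $[p_{i-1},p_i]$ of lengths $1+\eps_i$, $i=1,2,3$, with
\[
\eps_1+\eps_2+\eps_3<\min\bigl\{\tfrac15,\,E+\tfrac\delta{10}\bigr\}.
\]
Write $\eta=\eps_2$, let $p$ be the midpoint of $[p_1,p_2]$, and put
\[
c=1-\min\bigl\{2\sqrt\eta,\,\tfrac{1+\eta}2\bigr\}>0,
\qquad
Y_i=\frac{(1+\eps_i)c^2}{c^2+4\eps_i},\quad i=1,3 .
\]

The arc $\gamma([p_1,p])$ is dominated by a curve of length at most $1-c$ with the endpoint $\gamma(p_1)$: we use either the arc itself or \cref{lem:projection} with $y=(1+\eta)/2$. Next, if $0<y_1<Y_1$, then $4\eps_1y_1<c^2(1+\eps_1-y_1)$. So by \cref{lem:projection} the arc $\gamma([p_1-y_1,p_1])$ is dominated by a curve of length less than $c$ with the same endpoint $\gamma(p_1)$. Joining the two curves and applying \cref{lem:domination}, we see that $[p_1-y_1,p]$ is good. In the same way, $[p,p_2+y_3]$ is good whenever $0<y_3<Y_3$.

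We claim that
\begin{equation}\label{eqn:Y}
Y_i\ge1-5\eps_i-3\eta,\qquad i=1,3 .
\end{equation}
Given this, we choose $y_i>Y_i-\delta/4$, and the union of the two good intervals has length
\[
y_1+1+\eta+y_3\ge3-5(\eps_1+\eps_2+\eps_3)-\tfrac\delta2\ge3-5E-\delta .
\]

After clearing the denominator, \eqref{eqn:Y} becomes
\[
20\eps_i^2+3\eta c^2\ge(4-12\eta-6c^2)\,\eps_i .
\]
The left hand side is at least $2\sqrt{60\eta}\,c\,\eps_i$, so it suffices to show that
\begin{equation}\label{eqn:numeric}
6\eta+3c^2+\sqrt{60\eta}\,c\ge2\qquad\text{for }0\le\eta\le\tfrac15 .
\end{equation}
Suppose first that $\eta\le0.07$. Then $u=2\sqrt\eta\le0.53$ and $c\ge1-u$. As $\sqrt{15}>3.87$, the left hand side of~\eqref{eqn:numeric} is at least
\[
1.5u^2+3(1-u)^2+3.87u(1-u)=3-2.13u+0.63u^2 .
\]
This function decreases on $[0,0.53]$ and exceeds $2.04$ at $u=0.53$. Suppose now that $0.07\le\eta\le0.2$. Using $c\ge(1-\eta)/2$, we bound the left hand side of~\eqref{eqn:numeric} from below by
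\[
0.75+4.5\eta+\sqrt{15\eta}\,(1-\eta).
\]
This function increases on $[0.07,0.2]$ and exceeds $1.065+0.95>2$ at $\eta=0.07$. This proves~\eqref{eqn:numeric}.
\end{proof}

\begin{proposition}\label{prop:curve}
If $L<6$, then there are $17$ vectors such that every point of $\gamma$ is illuminated by at least three of them.
\end{proposition}

\begin{proof}
If a single vector illuminates $\gamma$, we simply repeat it. Otherwise bad intervals exist, and all good intervals have length less than $L$. Choose $\delta\in(0,1)$ with $18-6\delta\ge3L$. Take the interval given by \cref{lem:two}, and append to it five consecutive intervals of length $3+E-\delta$. By \cref{lem:three}, the resulting interval is covered by $2+5\cdot3=17$ good intervals. Its length is at least
\[
(3-5E-\delta)+5(3+E-\delta)=18-6\delta\ge3L .
\]
So each point of $\gamma$ corresponds to three parameters $s$, $s+L$, $s+2L$ in this interval. They lie in three different good intervals, and each of these supplies a vector illuminating the point.
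\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
If $K$ is a prism, then its base is not a parallelogram, so by Levi's theorem~\cite{Le} the base is covered by three translates of its interior. Hence $C_m(K)\le6m$.

Otherwise we put $K$ in the position of \cref{thm:position}, which does not change $C_m(K)$. Then $w(K)<\frac32$, and we take $\xi$ and $\gamma$ from \cref{lem:shadow}. The $17$ vectors of \cref{prop:curve}, together with three copies each of $\xi$ and $-\xi$, show that $C_3(K)\le23$. Cutting $\gamma$ into six arcs of equal length gives $C_1(K)\le8$, as in~\cite{AHZ}. For $m=3k+r$ with $0\le r\le2$, we conclude that $C_m(K)\le23k+8r=8m-k$.
\end{proof}

For polytopes with few vertices, the standard greedy procedure for covering a circle by arcs takes the place of \cref{prop:curve}.

\begin{proof}[Proof of \cref{thm:polytopes}]
A vector that illuminates a vertex also illuminates every convex combination in which this vertex has positive weight, so only the vertices need to be illuminated. As in the previous proof, we may assume that $K$ is not a prism and is in the position of \cref{thm:position}. Let $\xi$ and the cycle $\gamma$ be given by \cref{lem:shadow}. Denote the consecutive vertices of $\gamma$ by $x_i$, $i\in\mathbb{Z}$, where $x_{i+N}=x_i$ and $N$ is their number.

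We may assume that no single vector illuminates all the $x_i$. Let $g(i)$ be the least $j>i$ such that no single vector illuminates $x_i,\dots,x_j$. Then $g(i+N)=g(i)+N$, and the vertices $x_i,\dots,x_{g(i)-1}$ are distinct and are illuminated by one vector. By \cref{lem:domination}, the path from $x_i$ to $x_{g(i)}$ has length at least $1$. Since $\gamma$ has length less than $6$, the sixth iterate of $g$ satisfies
\begin{equation}\label{eqn:six}
g^6(i)>i+N\quad\text{for all }i .
\end{equation}

If $g^{6m-1}(i)\ge i+mN$ for some $i$, then $6m-1$ vectors illuminate each vertex of $\gamma$ at least $m$ times. Adding $m$ copies each of $\xi$ and $-\xi$ gives $C_m(K)\le8m-1$. So assume that
\begin{equation}\label{eqn:slow}
g^{6m-1}(i)<i+mN\quad\text{for all }i .
\end{equation}
The map induced by $g$ on the residues modulo $N$ has a periodic point, so $g^q(i)=i+kN$ for some $i$, some $q\in\{1,\dots,N\}$ and some positive integer $k$. Iterating each of~\eqref{eqn:six} and~\eqref{eqn:slow} $q$ times, we get $q<6k$ and $(6m-1)k<mq$. It follows that $(6m-1)k<m(6k-1)$, that is, $k\ge m+1$. Therefore
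\[
mq>(6m-1)(m+1)=m(6m+5)-1,
\]
and so $N\ge q\ge6m+5$. Thus at most one vertex of $K$ is not on $\gamma$. By~\eqref{eqn:six}, six vectors illuminate the vertices of $\gamma$. Hence $C_1(K)\le7$ and $C_m(K)\le7m\le8m-1$.
\end{proof}

Let us finally indicate why the multiplicity $3$ appears. For multiplicity $m$, one has to cover an interval of length almost $6m$ by $6m-1$ good intervals. If all minimal bad intervals have length $1+\eps$, then \cref{lem:projection} bounds the cost of an arc joining the midpoints of two adjacent ones by $4\sqrt\eps$, which is less than $1$ only for $\eps<\frac1{16}$. On the other hand, $6m-1$ intervals of length $1+\eps$ reach total length $6m$ only for $\eps\ge\frac1{6m-1}$. These two ranges overlap exactly when $m\ge3$. The proof of \cref{prop:curve} does not use the fact that a shadow boundary projects onto a convex curve, and this fact may help with the remaining cases $m=1$ and $m=2$.

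\begin{thebibliography}{99}

\bibitem{AHZ} D.~Aiger, S.~Har-Peled and G.~\v{Z}u\v{z}i\'c, \emph{Hadwiger's covering conjecture in three dimensions}, arXiv:2611.32334 (2026).

\bibitem{ABKP} A.~Akopyan, A.~Balitskiy, R.~Karasev and A.~Petrova, \emph{Elementary approach to closed billiard trajectories in asymmetric normed spaces}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4501--4513.

\bibitem{Ba} F.~Barthe, \emph{An extremal property of the mean width of the simplex}, Math. Ann. \textbf{310} (1998), 685--693.

\bibitem{BB} D.~Bezdek and K.~Bezdek, \emph{Shortest billiard trajectories}, Geom. Dedicata \textbf{141} (2009), 197--206.

\bibitem{BK} K.~Bezdek and M.~A.~Khan, \emph{The geometry of homothetic covering and illumination}, in: Discrete Geometry and Symmetry, Springer, Cham, 2018, 1--30.

\bibitem{Bo} V.~G.~Boltyanski, \emph{The problem of illuminating the boundary of a convex body}, Izv. Mold. Fil. Akad. Nauk SSSR (1960), no.~10 (76), 77--84.

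\bibitem{ELR} G.~Ewald, D.~G.~Larman and C.~A.~Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika \textbf{17} (1970), 1--20.

\bibitem{Go} Y.~Gorodzha, \emph{Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture}, arXiv:2609.23913 (2026).

\bibitem{Ha} H.~Hadwiger, \emph{Ungel\"oste Probleme Nr.~20}, Elem. Math. \textbf{12} (1957), 121.

\bibitem{La} M.~Lassak, \emph{Covering a three-dimensional convex body by smaller homothetic copies}, Beitr\"age Algebra Geom. \textbf{39} (1998), 259--262.

\bibitem{Le} F.~W.~Levi, \emph{\"Uberdeckung eines Eibereiches durch Parallelverschiebung seines offenen Kerns}, Arch. Math. \textbf{6} (1955), 369--370.

\bibitem{LT} G.~Livshyts and K.~Tikhomirov, \emph{Cube is a strict local maximizer for the illumination number}, Discrete Comput. Geom. \textbf{63} (2020), 209--228.

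\bibitem{Na} M.~Nasz\'odi, \emph{Fractional illumination of convex bodies}, Contrib. Discrete Math. \textbf{4} (2009), 83--88.

\bibitem{Pa} I.~Papadoperakis, \emph{An estimate for the problem of illumination of the boundary of a convex body in $E^3$}, Geom. Dedicata \textbf{75} (1999), 275--285.

\bibitem{Pr} A.~Prymak, \emph{A new bound for Hadwiger's covering problem in $\mathbb{E}^3$}, SIAM J. Discrete Math. \textbf{37} (2023), 17--24.

\bibitem{SS} G.~Schechtman and M.~Schmuckenschl\"ager, \emph{A concentration inequality for harmonic measures on the sphere}, in: Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. \textbf{77}, Birkh\"auser, Basel, 1995, 255--273.

\bibitem{Sr} K.~Sriamorn, \emph{On the multiple illumination numbers of convex bodies}, arXiv:2306.13517 (2023).

\bibitem{Wu} S.~Wu, \emph{Five antipodal points and the illumination of a three-dimensional convex body}, arXiv:2612.08811 (2026).

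\end{thebibliography}

\end{document}
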